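# Global Convergence of Alternating Projections and iPiano for Low-rank Feasibility up to the Dimension Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of projection methods for non-convex feasibility problems is mostly local, whereas in experiments these methods succeed from arbitrary starting points. We explain this for the problem of finding a real $M\times N$ matrix of rank at most $R\le\min(M,N)/4$ that solves $D$ Gaussian linear equations. Let $d=R(M+N-R)$ be the dimension of the rank-$R$ manifold. If $D\le d-9\sqrt d$, then, with probability at least $1-e^{-0.7d}$, the alternating projection method converges linearly to a solution from almost every starting point. The same holds for averaged projections and for the inertial methods based on iPiano and the Heavy-ball method. For $D>d$ a generic system has no such solution, so the range is optimal up to the lower order term. The key is an abstract result: on a manifold whose principal curvatures come in opposite pairs, the distance to a random affine subspace is very unlikely to have a spurious local minimum.

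***Keywords —*** *alternating projections, iPiano, Heavy-ball method, global convergence, low-rank matrices, austere manifolds*

***AMS (2010) —*** **90C26, 65K05, 60B20**

## 1 Introduction

A convergence theorem for a non-convex method usually offers one of two things. Either the method finds a solution when it is started close to one, or it finds a stationary point from anywhere. For a feasibility problem neither is satisfactory. A point close to the intersection is what we are looking for, and a stationary point may be a pair of points that face each other across a gap.

A standard example is the problem

$$\text{find } X\in\mathbb R^{M\times N}\quad\text{with}\quad AX=B\quad\text{and}\quad \operatorname{rank}X\le R, \tag{1}$$

where $A\colon\mathbb R^{M\times N}\to\mathbb R^D$ is linear. Lewis and Malick [15] used random instances of (1) to illustrate the local linear convergence of alternating projections. Ochs [20] derived inertial projection methods from iPiano [21] and the Heavy-ball method and tested them on such instances, with $M=110$, $N=100$, $R=4$ and $D=450$. Even the variants with only local guarantees found feasible points. This observation was left unexplained. Note that the matrices of rank $R$ form a manifold of dimension

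$$d=R(M+N-R),$$

which is $824$ in the experiment. Hence the system is underdetermined.

Local linear convergence under transversality is established in [15, 14, 8]. The Kurdyka–Łojasiewicz theory [2, 21, 20] gives convergence of bounded sequences to stationary points, and attraction by local minimizers. Global guarantees for (1) mostly rest on a restricted isometry property [10, 3]. This property forces the solution to be unique, and it is unavailable for $D<d$. For underdetermined problems, dimension counting excludes spurious local minima of factorized formulations when $D\lesssim R^2/2$; see [5, 11] and the discussion in [16]. For Gaussian data, a condition $d\ge cD$ with a constant $c>1$ is proposed in [23]. One can also fix one factor of $X$ and solve a linear system, which works for $D\le R\max(M,N)$. For square matrices this is about half of $d$, and it does not cover the experiment.

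The closest work in spirit is that of Montanari and Subag [17]. They solve $d-O(\sqrt{d\log d})$ rotationally invariant Gaussian polynomial equations on a sphere in $\mathbb R^d$ by a second order method in polynomial time. We borrow their idea of finding negative curvature on the kernel of the Jacobian, where a definite form is extremely unlikely [6]. Counting minima by a Kac–Rice integral is also classical, see for example [7]. In our setting, the curvature comes from a fixed, unbounded and singular set instead of from random polynomials. The objective is not a Gaussian field, and the algorithms are the unmodified projection methods. The role of opposite curvatures goes back to the argument of Andreotti and Frankel [1] for complex manifolds.

**Contribution.** We prove *global convergence to a solution* of (1) in essentially the whole range in which generic systems are solvable.

- We bound the expected number of non-degenerate local minimizers of the squared distance to a random affine subspace on any polynomially parametrized *austere* manifold (Theorem 4).
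- For Gaussian $A$ and $D\le d-9\sqrt d$, problem (1) has *no spurious local minimizer*, except with probability $e^{-0.7d}$ (Theorem 7).
- In this range, alternating projections, averaged projections and their inertial versions *converge linearly to a solution from almost every initialization* (Theorem 8). Boundedness of the iterates is proved, not assumed.
- For generic right-hand sides and small ranks, these methods find a solution whose rank is *at most one above the minimum* (Corollary 13).

The constants are explicit. For the dimensions used in [15, 20], the probability of a bad instance is below $10^{-2900}$. We do not bound the number of iterations before the linear phase, and we do not claim that a gap of order $\sqrt d$ is necessary.

**Outline.** Section 2 collects notation and tools. The abstract result is proved in Section 3 and applied to low-rank matrices in Section 4. Section 5 treats the algorithms and returns to the experiment.

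## 2 Preliminaries

We identify $\mathbb R^{M\times N}$ with $\mathbb R^n$, $n=MN$, and write $|\cdot|$ for the Euclidean norm. The orthogonal projection onto a linear subspace $T$ is $P_T$. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\dots$. For the dimension theory of semi-algebraic sets we refer to [4].

Let $\mathcal M\subset\mathbb R^n$ be a smooth submanifold with tangent spaces $T_x$ and second fundamental form $\mathrm{II}_x$. For $y\in\mathbb R^n$, let $S_{x,y}$ be the symmetric operator on $T_x$ with $\langle S_{x,y}\xi,\xi\rangle=\langle y,\mathrm{II}_x(\xi,\xi)\rangle$.

Consider an affine subspace $\mathcal A=x^\circ+\ker\Pi$, where $\Pi$ is an orthogonal projection of rank $D$. We set

$$Y(x):=x-\operatorname{proj}_{\mathcal A}(x)=\Pi(x-x^\circ),\qquad f(x):=\tfrac12|Y(x)|^2 .$$

On $T=T_x$, the gradient and the Hessian of $f$ along $\mathcal M$ are

$$P_TY(x)\qquad\text{and}\qquad \operatorname{Hess}f(x)=\Pi_T+S_{x,Y(x)},\quad\text{where } \Pi_T:=P_T\Pi|_T. \tag{2}$$

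**Definition 1** (trap). A point $x\in\mathcal M$ is *critical* if $P_TY(x)=0$. It is a *trap* if, in addition, $\operatorname{Hess}f(x)$ is positive definite.

**Definition 2** (austere manifold [9]). The manifold $\mathcal M$ is *austere* if, for all $x$ and $y$, there is an orthogonal splitting $T_x=T_1\oplus T_2$ such that the quadratic form of $S_{x,y}$ vanishes on $T_1$ and on $T_2$. Equivalently, the spectrum of $S_{x,y}$ is symmetric about $0$, with multiplicities.

Let $1\le R<\min(M,N)$. We denote by $\mathcal R$ the connected analytic manifold of matrices of rank $R$, and by $\overline{\mathcal R}$ the set of matrices of rank at most $R$. A *frame* of $X\in\overline{\mathcal R}$ is a pair $(P_1,P_2)$ of orthogonal projections of rank $R$ with $X=P_1XP_2$. Its *tangent space* is the $d$-dimensional space

$$T=\{\Xi:\ (I-P_1)\,\Xi\,(I-P_2)=0\}.$$

For $X\in\mathcal R$ the frame is unique and $T=T_X$.

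*Example 1.* The manifold $\mathcal R$ is austere. Indeed, $T_X$ is the orthogonal sum of $T_1=\{\Xi:\Xi=\Xi P_2\}$ and $T_2=\{\Xi:\Xi=P_1\Xi(I-P_2)\}$. For $\Xi$ in either space, $X+t\Xi\in\mathcal R$ for small $t$, and so $\mathrm{II}_X(\Xi,\Xi)=0$.

We use two consequences of the singular value decomposition.

**(P1)** If $X\in\operatorname{proj}_{\overline{\mathcal R}}(Z)$, then $Z-X$ is orthogonal to the tangent space of some frame of $X$. If $\operatorname{rank}X<R$, then $Z=X$.

**(P2)** The set $\Omega=\{Z:\sigma_R(Z)>\sigma_{R+1}(Z)\}$ is open, and its complement is semi-algebraic of codimension at least two. On $\Omega$, the projection onto $\overline{\mathcal R}$ is an analytic map $\mathsf P\colon\Omega\to\mathcal R$. With $X=\mathsf P(Z)$,

$$I+S_{X,X-Z}\succ0\qquad\text{and}\qquad D\mathsf P(Z)=(I+S_{X,X-Z})^{-1}P_{T_X}.$$

The operator is definite because $X$ remains a nearest point when $Z$ moves slightly further along the normal. The formula follows by differentiating the optimality condition.

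Finally, we need three classical results.

- *Bézout's inequality.* A system of $d$ polynomial equations of degree at most $m$ in $d$ unknowns has at most $m^d$ solutions with invertible Jacobian.
- *Hypercontractivity* [12, Chapter 5]. A polynomial $p$ of degree at most $m$ in independent standard Gaussians satisfies $\|p\|_4\le3^{m/2}\|p\|_2$. Since $\|p\|_2\le\|p\|_1^{1/3}\|p\|_4^{2/3}$, it follows that
$$\|p\|_2\le3^m\|p\|_1. \tag{3}$$
- *The multivariate gamma integral* [18, Section 2.1]. For symmetric $\kappa\times\kappa$ matrices and $t>0$,
$$\int_{S\succ0}e^{-t\operatorname{tr}S}\prod_{i\le j}dS_{ij}=t^{-\kappa(\kappa+1)/2}\,\pi^{\kappa(\kappa-1)/4}\prod_{j=1}^\kappa\Gamma\Big(\frac{j+1}2\Big). \tag{4}$$

## 3 Abstract Landscape Result for Austere Manifolds

By (2), the curvature term at a trap must be positive definite on $T_x\cap\ker\Pi$. This space has dimension about $d-D$. We show that definiteness has probability $e^{-c(d-D)^2}$, while there are only $e^{O(d)}$ critical points.

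### 3.1 Definiteness on a Random Subspace

The following bound does not depend on the sizes of the curvatures. This is essential, because the curvature of $\mathcal R$ blows up near matrices of lower rank.

**Lemma 3.** *Let $Q$ be a quadratic form on a Euclidean space $T_1\oplus T_2$ (orthogonal sum) that vanishes on $T_1$ and on $T_2$. The probability that $Q$ is positive definite on a uniformly distributed subspace of dimension $\kappa\ge1$ is at most $e^{-\kappa^2/8}$.*

*Proof.* Write $Q(\xi_1+\xi_2)=2\langle\xi_1,C\xi_2\rangle$ with a linear map $C\colon T_2\to T_1$. We generate the subspace by vectors $\gamma_i+\gamma_i'$, $i=1,\dots,\kappa$, with independent standard Gaussians $\gamma_i\in T_1$ and $\gamma_i'\in T_2$. With $w_i=C\gamma_i'$, the matrix of $Q$ in this basis is

$$\langle\gamma_i,w_j\rangle+\langle\gamma_j,w_i\rangle .$$

We condition on the $\gamma_i'$. An orthogonal $\kappa\times\kappa$ change of basis preserves the law of the $\gamma_i$, so we may assume that the $w_i$ are mutually orthogonal. Let $\rho_i=|w_i|$. If some $\rho_i$ is zero, a diagonal entry vanishes and the matrix is not definite. Otherwise, the variables $g_{ij}=\langle\gamma_i,w_j\rangle/\rho_j$ are independent standard Gaussians, and the matrix is congruent to

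$$S_{ij}=\frac{\rho_jg_{ij}+\rho_ig_{ji}}{\sqrt{2\rho_i\rho_j}}.$$

The entries $S_{ij}$, $i\le j$, are independent centered Gaussians. The variance is $2$ on the diagonal and $(\rho_i^2+\rho_j^2)/(2\rho_i\rho_j)\ge1$ off the diagonal. Using $-s^2/4\le t^2-ts$, we bound their joint density by

$$(4\pi)^{-\kappa/2}(2\pi)^{-\kappa(\kappa-1)/4}\,e^{\kappa t^2}e^{-t\operatorname{tr}S}.$$

Now apply (4) with $t^2=(\kappa+1)/4$, together with the Stirling bound $\Gamma(s+\frac12)\le\sqrt{2\pi}\,(s/e)^s$ for $s=j/2$. All powers of $2$, $\pi$ and $e$ cancel, and we obtain

$$\mathbb P(S\succ0)\le\prod_{j=1}^\kappa\Big(\frac j{\kappa+1}\Big)^{j/2}.$$

The function $s\mapsto s\log((\kappa+1)/s)$ is unimodal on $[0,\kappa+1]$, with maximum $(\kappa+1)/e$ and integral $(\kappa+1)^2/4$. Therefore

$$\sum_{j=1}^\kappa j\log\frac{\kappa+1}j\ge\frac{(\kappa+1)^2}4-\frac{\kappa+1}e\ge\frac{\kappa^2}4 .\qquad\square$$

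### 3.2 Counting Traps

**Theorem 4** (abstract landscape result). *Let $\psi\colon\mathbb R^d\to\mathbb R^n$ be a polynomial map of degree at most $q$ that embeds an open set $O\subset\mathbb R^d$ onto an austere manifold $\mathcal M$. Fix $x^\circ\in\mathbb R^n$ and $2\le D\le d-4$, and let the range of $\Pi$ be a uniformly distributed $D$-dimensional subspace. Then the expected number of traps in $\mathcal M$ is at most*

$$(2q-1)^d\;9^D\exp\Big(-\frac{(d-D-3)^2}{16}\Big).$$

*Proof.* Set $\varphi=f\circ\psi$ and $\kappa=d-D-3$. For $u\in O$, let $E(u)$ be the event that $\operatorname{Hess}f(\psi(u))\succ0$.

*Step 1: reduction to a single point.* Let $B_\varepsilon\subset\mathbb R^d$ be the ball of radius $\varepsilon$ around $0$, and define

$$I_\varepsilon=\frac1{\operatorname{vol}B_\varepsilon}\int_O\mathbf 1_{\{\nabla\varphi(u)\in B_\varepsilon\}}\,|\det\nabla^2\varphi(u)|\,du .$$

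Let $I_\varepsilon^+$ be the same expression with the additional factor $\mathbf 1_{E(u)}$ in the integral.

The components of $\nabla\varphi$ have degree at most $2q-1$. By the area formula and Bézout's inequality, $I_\varepsilon\le(2q-1)^d$ for every $\Pi$.

If $\psi(u_0)$ is a trap, then $E(u)$ holds near $u_0$, and $\nabla\varphi$ maps a neighborhood of $u_0$ diffeomorphically onto a neighborhood of $0$. For small $\varepsilon$, this neighborhood contributes $1$ to $I_\varepsilon^+$. Hence the number of traps is at most $\liminf_{\varepsilon\to0}I^+_\varepsilon$.

Fix $u$ with $x=\psi(u)\ne x^\circ$, and put $y=Y(x)$ and $J=D\psi(u)$. The gradient $\nabla\varphi(u)=J^\top y$ is a function of $y$. By the theorems of Fatou and Tonelli, it thus suffices to prove

$$\mathbb E\big[\,|\det\nabla^2\varphi(u)|\,\mathbf 1_{E(u)}\,\big|\,y\big]\le9^De^{-\kappa^2/16}\;\mathbb E\big[\,|\det\nabla^2\varphi(u)|\,\big|\,y\big]. \tag{5}$$

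*Step 2: the conditional law.* Let $w=x-x^\circ-y$. Almost surely, $y$ and $w$ are non-zero and orthogonal. Given $y$, the range of $\Pi$ contains $y$ and is orthogonal to $w$. Its law is invariant under all orthogonal maps that fix $y$ and $w$. It is therefore the sum of $\mathbb Ry$ and a uniformly distributed $(D-1)$-dimensional subspace of $F=\{y,w\}^\perp$. Consequently, we can write

$$\Pi=\frac{yy^\top}{|y|^2}+G^\top(GG^\top)^{-1}G,$$

where the $D-1$ rows of $G$ are independent standard Gaussian vectors in $F$. In the rest of the proof, $y$ is fixed and expectations refer to $G$.

*Step 3: the probability of $E(u)$.* Take the splitting $T_x=T_1\oplus T_2$ of Definition 2 for $S_{x,y}$, and set

$$T'=(T_1\cap F)\oplus(T_2\cap F).$$

Then $\dim T'\ge d-4$. Since $T'\subset F$, the restriction of $G$ to $T'$ is standard Gaussian. Hence $T'\cap\ker G$ is a uniformly distributed subspace of $T'$, of dimension $\dim T'-(D-1)\ge\kappa$.

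The projection $\Pi$ vanishes on this subspace. By (2), the event $E(u)$ forces the form of $S_{x,y}$ to be positive definite on it. Lemma 3, applied in $T'$, gives

$$\mathbb P(E(u))\le e^{-\kappa^2/8}. \tag{6}$$

*Step 4: the determinant.* We have

$$\nabla^2\varphi(u)=J^\top\Pi J+\sum_iy_i\nabla^2\psi_i(u)=K+J^\top G^\top(GG^\top)^{-1}GJ,$$

where $K$ does not depend on $G$. The Schur complement formula yields

$$\det(GG^\top)\,\det\nabla^2\varphi(u)=\det\begin{pmatrix}GG^\top&GJ\\-J^\top G^\top&K\end{pmatrix}=:p(G).$$

Each row of $G$ enters one row and one column of this matrix, linearly. So $p$ is a polynomial of degree at most $2(D-1)$.

Both $\nabla^2\varphi(u)$ and $E(u)$ depend only on the row space of $G$. By rotational invariance, the row space is independent of $GG^\top$. With $m_0=\mathbb E\det(GG^\top)$, the Cauchy–Schwarz inequality, (3) and (6) now give

$$\mathbb E\big[|\det\nabla^2\varphi(u)|\mathbf 1_{E(u)}\big]=\frac{\mathbb E[|p|\mathbf 1_{E(u)}]}{m_0}\le\frac{9^{D}\|p\|_1}{m_0}\,e^{-\kappa^2/16}.$$

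By the same independence, $\|p\|_1/m_0=\mathbb E|\det\nabla^2\varphi(u)|$. This proves (5). $\square$

*Remark 2.* Step 4 avoids any evaluation of the Kac–Rice integral. It compares the weighted count of traps with the weighted count of all critical points, and the latter is bounded algebraically.

## 4 The Landscape of the Low-rank Feasibility Problem

Let $\mathcal P$ be the connected open set of pairs $(A,B)$ with $A$ surjective. For $(A,B)\in\mathcal P$, we have $\mathcal A=\{X:AX=B\}$ and

$$\Pi=A^*(AA^*)^{-1}A,\qquad Y(X)=A^*(AA^*)^{-1}(AX-B).$$

We denote by $\mathcal C$ the set of critical points $X\in\mathcal R$ with $Y(X)\neq0$.

**Assumption 5.** *We have $2\le D\le d-4$. The entries of $A$ are independent standard Gaussians, and $B=AX^\circ$. The random matrix $X^\circ$ is independent of $A$ and has a density on $\mathbb R^{M\times N}$ or on $\mathcal R$.*

This includes generic right-hand sides as well as planted solutions of rank $R$. In both cases, the law of $(A,B)$ is absolutely continuous. In the first case this is clear. In the second case, $A|_{T_X}$ is onto for each $X$ and almost every $A$, because $D\le d$. By Fubini's theorem, almost every $A$ is then a submersion almost everywhere on $\mathcal R$.

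We will use the following observation repeatedly.

**(S)** For fixed $X$, the map $(A,B)\mapsto Y(X)$ is a submersion into $\mathbb R^n$ wherever $Y(X)\ne0$.

Indeed, rotating and dilating $\mathcal A$ about $X$ rotates and dilates $Y(X)$.

The first part of the next lemma controls the problem near the solution set and at infinity at the same time.

**Lemma 6** (generic geometry). *Fix $\tau>0$. For almost every $(A,B)\in\mathcal P$ the following holds.*

1. *There is $c>0$ such that, for every $X\in\overline{\mathcal R}$ and the tangent space $T$ of every frame of $X$,*
$$|Y(X)|\le c\,(1+|X|)\quad\Longrightarrow\quad|P_TY(X)|\ge c\,|Y(X)|. \tag{7}$$
2. *The set $\mathcal C$ is finite. At each $X\in\mathcal C$, the Hessian is invertible, the first $R$ rows of $X$ are independent, and $\sigma_R(X)\ne\tau\sigma_1(Y(X))$.*

*Proof.* 1. Suppose that (7) fails for $c=1/j$ at $X_j$, for every $j$. Along a subsequence, the frames converge, and so do $Y(X_j)/|Y(X_j)|$ and $(X_j,1)/(1+|X_j|)$. Recall that $AY(X_j)=AX_j-B$. In the limit we obtain a frame $(P_1,P_2)$ with tangent space $T$, a vector $\lambda\ne0$ and a pair $(X,t)\ne0$ such that

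$$X=P_1XP_2,\qquad A^*\lambda\perp T,\qquad AX=tB. \tag{8}$$

We count dimensions. The frames have $d-R^2$ parameters. Up to scaling, $(X,t)$ has $R^2$ parameters and $\lambda$ has $D-1$. This makes $d+D-1$ in total.

For fixed parameters with $t\ne0$, (8) imposes $d+D$ independent linear conditions on $(A,B)$.

For $t=0$ there are only $d+D-2$ parameters. After a change of basis in $\mathbb R^D$ we may take $\lambda=e_1$. Then the first row of $A$ vanishes on $T$, and the other rows vanish at $X\neq0$. These are $d+D-1$ independent conditions.

In both cases there are more conditions than parameters. Hence the pairs $(A,B)$ that admit (8) form a semi-algebraic set of positive codimension.

2. By (S), the vector field $P_{T_X}Y(X)$, viewed as a function of $(X,A,B)$, is transverse to the zero section on $\{Y(X)\ne0\}$. By the parametric transversality theorem, for almost every $(A,B)$ all points of $\mathcal C$ have an invertible Hessian. So $\mathcal C$ is discrete and semi-algebraic, and therefore finite.

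The normal bundle $\{(X,Y):X\in\mathcal R,\ Y\perp T_X\}$ has dimension $n$. Consider its pairs with $Y\ne0$ for which the first $R$ rows of $X$ are dependent or $\sigma_R(X)=\tau\sigma_1(Y)$. They form a semi-algebraic set $\mathcal N$ of dimension less than $n$. By (S), the set of triples $(X,A,B)$ with $(X,Y(X))\in\mathcal N$ has dimension at most $\dim\mathcal N+\dim\mathcal P-n<\dim\mathcal P$. Its projection to $\mathcal P$ is a null set. $\square$

From now on we abbreviate

$$\epsilon(d,D):=3^d\,9^D\exp\Big(-\frac{(d-D-3)^2}{16}\Big).$$

If $D\le d-9\sqrt d$, then $d-D-3\ge8\sqrt d$, and so

$$\epsilon(d,D)\le e^{(\log27-4)d}\le e^{-0.7d}. \tag{9}$$

**Theorem 7** (no spurious local minimizers). *Under Assumption 5, with probability at least $1-\epsilon(d,D)$, the operator $\operatorname{Hess}f(X)$ has a negative eigenvalue at every $X\in\mathcal C$. In that case, every local minimizer of $f$ on $\overline{\mathcal R}$ solves (1).*

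*Proof.* The map $\psi(U,V)=\binom{I}{U}V$, with $U\in\mathbb R^{(M-R)\times R}$ and $V\in\mathbb R^{R\times N}$, has degree two and $d$ variables. It embeds $\{\operatorname{rank}V=R\}$ onto the open part of $\mathcal R$ where the first $R$ rows are independent. This part is austere by Example 1.

Given $X^\circ$, we have $Y(X)=\Pi(X-X^\circ)$, and the range of $\Pi$ is uniformly distributed. By Theorem 4 and Markov's inequality, this part of $\mathcal R$ contains a trap with probability at most $\epsilon(d,D)$. By Lemma 6, almost surely it contains all of $\mathcal C$, and the Hessians on $\mathcal C$ are invertible. This proves the first claim.

It remains to consider a local minimizer $X$ of rank less than $R$. Adding any matrix of rank one keeps $X$ in $\overline{\mathcal R}$. Hence $Y(X)$ is orthogonal to all such matrices, which means $Y(X)=0$. $\square$

## 5 Inertial Averaged/Alternating Projection Methods

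We write $\Delta_k=x^k-x^{k-1}$ and consider the following methods; see [20] for the inertial ones. Each iteration computes one projection $X^k\in\operatorname{proj}_{\overline{\mathcal R}}(z^k)$.

| Method | $\mathcal X$ | $z^k$ | $x^{k+1}$ | Parameters |
|---|---|---|---|---|
| (M1) alternating projection | $\mathcal R$ | $\operatorname{proj}_{\mathcal A}(x^k)$ | $X^k$ | $\alpha=1$, $\beta=0$ |
| (M2) iPiano on the rank constraint | $\mathcal R$ | $x^k-\alpha Y(x^k)+\beta\Delta_k$ | $X^k$ | $0\le\beta<\frac12$, $0<\alpha<1-2\beta$ |
| (M3) iPiano on the affine constraint | $\mathcal A$ | $x^k$ | $(1-\alpha)x^k+\alpha\operatorname{proj}_{\mathcal A}(X^k)+\beta\Delta_k$ | $0<\beta<1$, $0<\alpha<2(1-\beta)$ |
| (M4) Heavy-ball / averaged projection | $\mathbb R^n$ | $x^k$ | $(1-2\alpha)x^k+\alpha\big(X^k+\operatorname{proj}_{\mathcal A}(x^k)\big)+\beta\Delta_k$ | $0<\beta<1$, $0<\alpha<1-\beta$; or $\alpha=\frac12$, $\beta=0$ |

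The *initial state* is $(x^{-1},x^0)\in\mathcal X\times\mathcal X$ if $\beta>0$. It is $x^0\in\mathcal X$ if $\beta=0$, and then we set $x^{-1}=x^0$. "Almost every" refers to the volume measure on this state space.

**Theorem 8** (global convergence to a solution). *Let Assumption 5 hold, and fix one of the methods (M1)–(M4) and its parameters. For (M1), assume also $d+D\le MN$, which holds if $R\le\min(M,N)/4$. With probability at least $1-\epsilon(d,D)$, for almost every initial state, the sequence $(x^k)$*

- *is uniquely determined,*
- *converges to a solution $\bar x$ of (1),*
- *and satisfies $|x^k-\bar x|\le C\theta^k$ for some $C>0$ and $\theta<1$, which depend on the sequence.*

*If $D\le d-9\sqrt d$, the probability is at least $1-e^{-0.7d}$.*

### 5.1 Convergence of Abstract Descent Sequences

In the manner of [2, 20], we first describe the sequences by inequalities. Consider points $x^k$, $z^k$ and $X^k\in\operatorname{proj}_{\overline{\mathcal R}}(z^k)$, and set $Y^k=Y(X^k)$. Suppose that there are numbers $H_k,s_k\ge0$ and constants $a,b,\tau>0$ and $\tau'\in\{0,\tau\}$ such that:

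**(H1)** $H_{k+1}+as_k^2\le H_k$ and $|x^{k+1}-x^k|\le s_k$.

**(H2)** $|z^k-X^k+\tau Y^k|+|x^k-X^k+\tau'Y^k|\le bs_k$.

**(H3)** $b^{-1}|Y^k|^2\le H_k\le b\,(|Y^k|^2+s_k^2)$.

**Proposition 9.** *Assume (H1)–(H3) and the conclusions of Lemma 6. Then one of the following holds.*

1. *The sequences $(x^k)$ and $(X^k)$ converge linearly to the same solution of (1).*
2. *There is $\bar X\in\mathcal C$ with $X^k\to\bar X$ and $x^k\to\bar X-\tau'Y(\bar X)$. Moreover, $\bar z=\bar X-\tau Y(\bar X)$ lies in $\Omega$, and $\mathsf P(\bar z)=\bar X$.*

*Proof.* By (H1), $s_k\to0$ and $H_k$ decreases to some $H_\infty\ge0$. By (P1) and (H2), $X^k$ has a frame whose tangent space $T$ satisfies $|P_TY^k|\le bs_k/\tau$.

Call $k$ *regular* if $|Y^k|\le c(1+|X^k|)$, with $c$ as in (7). For regular $k$, (7) gives $|Y^k|\le bs_k/(c\tau)$. Then (H3) and (H1) imply

$$H_k\le C'(H_k-H_{k+1}) \tag{10}$$

with a constant $C'$.

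If $H_\infty=0$, then $Y^k\to0$, and all large $k$ are regular. By (10), $H_k$ decays geometrically, and so do $s_k$ and $|Y^k|$. Thus $x^k$ converges linearly. By (H2), $X^k$ converges linearly to the same limit, which lies in $\overline{\mathcal R}\cap\mathcal A$.

If $H_\infty>0$, then (10) can hold only finitely often. So for large $k$,

$$c(1+|X^k|)<|Y^k|\le\sqrt{bH_0}.$$

Hence $(X^k)$ is bounded, and every cluster point $\bar X$ has $Y(\bar X)\ne0$. By (H2) and the closedness of the graph of the projection, $\bar X\in\operatorname{proj}_{\overline{\mathcal R}}(\bar z)$ with $\bar z=\bar X-\tau Y(\bar X)$. Now (P1) shows that $\bar X\in\mathcal C$.

The non-zero singular values of $\bar z$ are those of $\bar X$ together with those of $\tau Y(\bar X)$. As $\bar X$ is a nearest point, $\sigma_R(\bar X)\ge\tau\sigma_1(Y(\bar X))$. The inequality is strict by Lemma 6, so $\bar z\in\Omega$.

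Since $\mathcal C$ is finite, the bounded sequence $(x^k)$ has finitely many cluster points, by (H2). Its steps tend to zero, so it converges, and the limit is $\bar X-\tau'Y(\bar X)$. Finally, $X^k\to\bar X$. This follows from (H2) if $\tau'=0$, and from $z^k\to\bar z$ and the continuity of $\mathsf P$ if $\tau'=\tau$. $\square$

**Lemma 10.** *The methods (M2), (M3) and (M4) satisfy (H1)–(H3) with $(\tau,\tau')=(\alpha,0)$, $(1,1)$ and $(\frac12,\frac12)$, respectively. For (M3), this includes the choice $\alpha=1$, $\beta=0$.*

*Proof.* Let $\phi=f$ for (M2), $\phi=\frac12\operatorname{dist}(\cdot,\overline{\mathcal R})^2$ on $\mathcal A$ for (M3), and $\phi=\frac12\operatorname{dist}(\cdot,\overline{\mathcal R})^2+f$ for (M4). We first show that

$$\phi(x^{k+1})+c_1|\Delta_{k+1}|^2\le\phi(x^k)+c_2|\Delta_k|^2\qquad\text{with } c_1>c_2=\frac{\beta}{2\alpha}. \tag{11}$$

For (M2), the inequality $|x^{k+1}-z^k|\le|x^k-z^k|$ reads

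$$\alpha\langle Y(x^k),\Delta_{k+1}\rangle\le-\tfrac12|\Delta_{k+1}|^2+\beta\langle\Delta_k,\Delta_{k+1}\rangle .$$

Since $\nabla f=Y$ is $1$-Lipschitz, (11) follows with $c_1=(1-\beta-\alpha)/(2\alpha)$.

For (M3) and (M4), the update is $\Delta_{k+1}=-\alpha G_k+\beta\Delta_k$, where

$$G_k=x^k-X^k+Y^k\quad\text{for (M3)},\qquad G_k=(I+\Pi)\big(x^k-X^k+\tfrac12Y^k\big)\quad\text{for (M4)}.$$

Using $\operatorname{dist}(x^{k+1},\overline{\mathcal R})\le|x^{k+1}-X^k|$, we obtain

$$\phi(x^{k+1})\le\phi(x^k)+\langle G_k,\Delta_{k+1}\rangle+\tfrac\ell2|\Delta_{k+1}|^2,$$

with $\ell=1$ for (M3) and $\ell=2$ for (M4). No prox-regularity is needed for this bound. It gives (11) with $c_1=(2-\beta)/(2\alpha)-\ell/2$. In all cases, the parameter ranges ensure $c_1>c_2$.

Now set

$$H_k=\phi(x^k)+\tfrac12(c_1+c_2)|\Delta_k|^2,\qquad s_k^2=|\Delta_k|^2+|\Delta_{k+1}|^2 .$$

Then (11) is (H1) with $a=(c_1-c_2)/2$. For (M2), (H2) follows from $X^k=x^{k+1}$ and the definition of $z^k$. For (M3) and (M4), it follows from $|G_k|=O(s_k)$.

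By (H2), $\sqrt{2\phi(x^k)}=c_0|Y^k|+O(s_k)$, where $c_0=1$ for (M2) and (M3), and $c_0=1/\sqrt2$ for (M4). Together with $as_k^2\le H_k$, this yields (H3). $\square$

### 5.2 Avoidance of Infeasible Limits

We exclude the second case of Proposition 9 by the strategy of [13, 22]. Some care is needed, because the iteration is discontinuous and not invertible. Let $\Phi$ be the map from one state to the next. It is analytic on the open set of states with $z^k\in\Omega$. We regard (M1) as the formula of (M2) with $\alpha=1$ and $\beta=0$.

**Lemma 11.** *For almost every $(A,B)$, the map $\Phi$ is a local diffeomorphism on an open set of states of full measure.*

*Proof.* For (M3) and (M4), the set $\Omega\cap\mathcal X$ has full measure in $\mathcal X$ for almost every $(A,B)$, by Fubini's theorem. If $\beta>0$, then $D\Phi$ is invertible because $\partial x^{k+1}/\partial x^{k-1}=-\beta I$.

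For (M4) with $\alpha=\frac12$ and $\beta=0$, we have $D\Phi(x)=\frac12(D\mathsf P(x)+I-\Pi)$. By (P2), this is a sum of positive semi-definite operators with kernels $T_{\mathsf P(x)}^\perp$ and $\operatorname{range}\Pi$. Their dimensions add up to $n-d+D\le n$. So for each $x\in\Omega$ they meet trivially for almost every $A$, and Fubini's theorem applies.

For (M1) and (M2), let $\mathcal W$ be the set of triples (state, $A$, $B$) with $z^k\in\Omega$. The triples with $Y(x^k)=0$ have codimension $D\ge2$. Elsewhere, $z^k$ is a submersive function of the triple, by (S). By (P2), the complement of $\mathcal W$ has codimension at least two. Thus $\mathcal W$ is connected and has full measure.

The squared Jacobian determinant of $\Phi$ is analytic on $\mathcal W$. So it suffices to find one triple where it is non-zero. Take $x^{k-1}=x^k=X\in\mathcal R$ and $B=AX$, so that $z^k=X$ and $D\mathsf P(z^k)=P_{T_X}$.

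- If $\beta>0$, then again $\partial x^{k+1}/\partial x^{k-1}=-\beta I$.
- If $\beta=0$, then $D\Phi=I-\alpha\Pi_{T_X}$. This is invertible for $\alpha<1$. For $\alpha=1$, choose $A$ with $T_X\cap\operatorname{range}\Pi=\{0\}$, which is possible since $d+D\le n$.

The determinant therefore vanishes only on a null set, and we conclude by Fubini's theorem. $\square$

**Lemma 12.** *Let $\bar X\in\mathcal C$ be such that $\operatorname{Hess}f(\bar X)$ has a negative eigenvalue, $\bar z=\bar X-\tau Y(\bar X)\in\Omega$ and $\mathsf P(\bar z)=\bar X$. Here $\tau=\alpha$, $\tau'=0$ for (M1), and otherwise $\tau,\tau'$ are as in Lemma 10. Then the constant state at $\bar x=\bar X-\tau'Y(\bar X)$ is a fixed point of $\Phi$. It has a neighborhood in which only a null set of orbits stays forever.*

*Proof.* The fixed point property is immediate from the update rules. By (P2), the linearized iteration has the form

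$$K\delta^{k+1}=\big((1+\beta)I-\alpha J\big)\delta^k-\beta\delta^{k-1},\qquad K\succ0 .$$

For (M1) and (M2), $K=I+\alpha S_{\bar X,Y(\bar X)}$ and $J=\Pi_{T_{\bar X}}$. For (M3) and (M4), $K=I$ and $J=\nabla^2\phi(\bar x)$. Consider the symmetric operators

$$W(\lambda)=\lambda^2K-\lambda\big((1+\beta)I-\alpha J\big)+\beta I .$$

We claim that $W(1)$ has a negative eigenvalue. For (M1) and (M2), $W(1)=\alpha\operatorname{Hess}f(\bar X)$ by (2). For (M3) and (M4), $W(1)=\alpha\nabla^2\phi(\bar x)$. Here $\nabla\phi(\bar x)=0$, and

$$\phi\big(X-\tau Y(X)\big)\le\tau f(X)\qquad\text{for all }X\in\mathcal R,$$

with equality at $\bar X$. Moving $X$ along a curve on which $f$ has a negative second derivative proves the claim.

Since $W(\lambda)\succ0$ for large $\lambda$, some $W(\lambda)$ with $\lambda>1$ is singular. This $\lambda$ is an eigenvalue of the derivative $\Lambda$ of $\Phi$ at the fixed point.

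In a chart, split the space into the $\Lambda$-invariant subspaces $V_u\ne\{0\}$ and $V_c$ that belong to the eigenvalues of modulus $>1$ and $\le1$. Choose norms on them and numbers $\mu>\nu>1$ with $|\Lambda\xi|\ge\mu|\xi|$ on $V_u$ and $|\Lambda\eta|\le\nu|\eta|$ on $V_c$. On a small closed ball of the maximum norm, $\Phi-\Lambda$ is Lipschitz with a constant $\varepsilon<(\mu-\nu)/2$.

Suppose that two points of the ball differ by $(\xi,\eta)$ with $|\xi|\ge|\eta|$. Then their images differ by $(\xi',\eta')$ with $|\xi'|\ge(\mu-\varepsilon)|\xi|\ge|\eta'|$. Since $\mu-\varepsilon>1$, two distinct such points cannot both stay in the ball forever. So the closed set of points that stay meets each translate of $V_u$ at most once. By Fubini's theorem, it is a null set. $\square$

*Proof of Theorem 8.* The law of $(A,B)$ is absolutely continuous. Hence the conclusions of Lemma 6, Theorem 7 and Lemma 11 hold together with probability at least $1-\epsilon(d,D)$. Fix such an instance.

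On the open set of Lemma 11, preimages of null sets under $\Phi$ are null. So almost every orbit remains in this set, and it is uniquely determined.

By Lemma 10, Proposition 9 applies to (M2)–(M4). For (M1), we apply it to the sequence $(z^k)$, which follows (M3) with $\alpha=1$ and $\beta=0$, and we use $x^{k+1}=X^k$.

In the second case of Proposition 9, the orbit converges to one of finitely many fixed points. By Theorem 7, Lemma 12 applies to each of them. The orbit therefore enters one of finitely many null sets after finitely many steps. The initial states for which this happens lie in a countable union of null sets. For almost every initial state, the first case thus holds. The last claim is (9). $\square$

### 5.3 Application: Solutions of Nearly Minimal Rank

Write $d(r)=r(M+N-r)$. If $d(r)<D$, then $A$ maps the matrices of rank at most $r$ onto a null set of $\mathbb R^D$. So the condition on $D$ in Theorem 8 cannot be relaxed beyond $D\le d$ for generic right-hand sides. In terms of the rank, very little is lost.

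**Corollary 13.** *Let $D\ge2$, let $A$ be Gaussian, and let $B=AX^\circ$, where $X^\circ$ is independent of $A$ and has a density on $\mathbb R^{M\times N}$. Let $R_*$ be the least integer with $d(R_*)\ge D$. Suppose that $R=R_*+1$ satisfies*

$$R\le\min\Big\{\frac{M+N}{100},\ \frac{\min(M,N)}4\Big\}.$$

*Almost surely, every solution of $AX=B$ has rank at least $R_*$. For each of the methods (M1)–(M4), with probability at least $1-e^{-0.7d(R)}$, almost every initial state leads to a solution of rank at most $R_*+1$.*

*Proof.* The first claim was shown above. For the second, note that

$$d(R)-D\ge d(R)-d(R-1)=M+N-2R+1\ge0.98\,(M+N)\ge9\sqrt{d(R)},$$

and apply Theorem 8. $\square$

*Example 3.* For $M=110$, $N=100$, $R=4$ and $D=450$, we have $d=824$ and $d+D\le MN$. Moreover,

$$\log\epsilon(d,D)=824\log3+450\log9-371^2/16<-6700 .$$

Thus, with Gaussian equations and a planted solution, a bad instance has probability below $10^{-2900}$. This applies to the alternating, relaxed alternating and averaged projection methods in [20]. It also applies to the three inertial methods there, run with admissible constant step sizes, including the two that previously had only local guarantees.

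*Remark 4.* For $\beta>0$, Theorem 8 concerns almost every pair $(x^{-1},x^0)$. An arbitrarily small random initial velocity suffices, but the exact choice $x^{-1}=x^0$ is not covered. Neither are the backtracking and heuristic variants in [20].

## 6 Conclusions

We showed that the classical and inertial projection methods solve random underdetermined low-rank feasibility problems from almost every initialization, up to $9\sqrt d$ equations below the limit of solvability. The reason is geometric. The curvatures of the fixed-rank manifold come in opposite pairs, so a random subspace of dimension $9\sqrt d$ is too large to avoid the negative ones at any of the exponentially many critical points. Theorem 4 uses only this symmetry and a bound on the degree. It remains open whether traps appear when $d-D$ is a small multiple of $\sqrt d$, and whether the number of iterations from a random start is polynomial in the dimensions.
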